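\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\title{The inequalities of Chern classes and Betti numbers for K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu and Xiao bounded the Chern numbers of a projective manifold with an ample line bundle $L$ in terms of $L^n$ and $K_X\cdot L^{n-1}$. We remove both projectivity and integrality from their theorem. Let $\omega$ be a K\"ahler class on a compact K\"ahler manifold $X$ of dimension $n$, scaled so that every subvariety has volume at least one. We prove that for every partition $\lambda$ of $d\le n$,
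\[
|c_\lambda(X)\cdot\omega^{n-d}|\le (6n+6)^d\,
\frac{(3K_X\cdot\omega^{n-1}+B_n\,\omega^n)^d}{(\omega^n)^{d-1}},
\]
with an explicit constant $B_n$. We also prove a bound of the same shape, with $d=n$, for the sum of the Betti numbers. The main tool is a positivity theorem for the cotangent bundle and the diagonal in terms of Seshadri constants. The Chern class inequality extends to logarithmic pairs, with $K_X+D$ in place of $K_X$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All manifolds in this paper are complex and connected. The letter $X$ stands for a compact K\"ahler manifold of dimension $n\ge2$, and $\omega\in H^{1,1}(X,\RR)$ for a K\"ahler class. A \emph{subvariety} is an irreducible closed analytic subset of positive dimension, and may be the whole manifold.

For a partition $\lambda=(\lambda_1,\dots,\lambda_r)$ of an integer $1\le d\le n$ and a vector bundle $E$, put $c_\lambda(E)=\prod_ic_{\lambda_i}(E)$, and write $c_\lambda(X)=c_\lambda(T_X)$. We identify divisors and line bundles with their classes, and classes of top degree with their integrals. Obvious pull-backs are omitted.

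\subsection{Motivation}
Koll\'ar and Matsusaka \cite{KM83} showed that the first two coefficients of the Hilbert polynomial of a polarized manifold $(X,L)$ control all the others. Lu and Xiao \cite{LuX} extended this to the individual Chern numbers. They found polynomials $Q_\lambda$ of degree at most $d$, depending only on $n$ and $\lambda$, with
\begin{equation}\label{eq:LX}
|c_\lambda(X)\cdot L^{n-d}|\le\frac{Q_\lambda(L^n,K_X\cdot L^{n-1})}{(L^n)^{d-1}}.
\end{equation}
The case $L=\pm K_X$ is the theorem of Du and Sun \cite{DS} on Hunt's question \cite{Hun89} about Chern ratios. Li and Zheng \cite{LZ22} gave sharp inequalities for very ample $L$, and D.-Q.~Zhang \cite{Zha07} bounded the Betti numbers of canonically polarized manifolds by their volume.

All these results rest on linear systems. For instance, the proof of \eqref{eq:LX} begins with the very ampleness of $2K_X+mL$ for $m\ge2+\binom{3n+1}{n}$. But the statement \eqref{eq:LX} is purely cohomological, which suggests the following question.
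\begin{quote}
\emph{Does \eqref{eq:LX} hold for K\"ahler classes, on manifolds which may have no divisors at all?}
\end{quote}
Some lower bound on the size of $\omega$ is needed (Example \ref{ex:blowup}). For a line bundle it is hidden in the fact that $L^{\dim V}\cdot V$ is a positive integer for every subvariety $V$. We therefore set
\[
\sigma(\omega)=\inf_V\,(\omega^{\dim V}\cdot V)^{1/\dim V},\qquad
\mu(\omega)=\frac{K_X\cdot\omega^{n-1}}{\omega^n},
\]
where $V$ runs over all subvarieties of $X$. We also use the global Seshadri constant $\eps(\omega)$. This is the largest $t$ such that, for every $x\in X$, the class $\omega-tE$ is nef on the blow-up of $X$ at $x$, with exceptional divisor $E$. One always has $0<\eps(\omega)\le\sigma(\omega)$. We show that the lower bound on the volumes is the only consequence of integrality that \eqref{eq:LX} needs.

\subsection{Main results}
Put $B_n=(4n^2+5n)^n$ and
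\begin{equation}\label{eq:m}
m(\omega)=\min\Big\{3\mu(\omega)+\frac{B_n}{\sigma(\omega)},\ \ \mu(\omega)+\frac{2(n+1)}{\eps(\omega)}\Big\}.
\end{equation}

\begin{thrmx}\label{thmA}
For every K\"ahler class $\omega$ on $X$ we have $m(\omega)>0$, and for every partition $\lambda$ of $d\le n$,
\[
|c_\lambda(X)\cdot\omega^{n-d}|\le(6n+6)^d\,m(\omega)^d\,\omega^n.
\]
In particular, if every subvariety has $\omega$-volume at least one, then \eqref{eq:LX} holds for $\omega$, with $Q_\lambda(x,y)=(6n+6)^d(3y+B_nx)^d$.
\end{thrmx}

Ample line bundles satisfy the last condition, so this contains the theorem of Lu and Xiao. To our knowledge it is new even for ample $\RR$-divisors.

For $\lambda=(n)$, Theorem \ref{thmA} bounds the alternating sum of the Betti numbers. For a polarized manifold one passes to the individual Betti numbers by taking hyperplane sections. These are not available here, but the conclusion still holds.

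\begin{thrmx}\label{thmB}
There is an effectively computable constant $C_n$, depending only on $n$, such that for every K\"ahler class $\omega$ on $X$,
\[
\sum_{i=0}^{2n}b_i(X)\le C_n\,m(\omega)^n\,\omega^n.
\]
\end{thrmx}

Both theorems come from a positivity statement which replaces effective very ampleness. For $1\le q\le n$, let $G_q\to X$ be the Grassmann bundle of rank $q$ quotients of $\Omega^1_X$, with universal quotient $Q$. Let $\XX$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $\Lambda$. For a class $M$ on $X$, let $M_1,M_2$ be its pull-backs from the two factors.

\begin{thrmx}\label{thmC}
Let $M$ be either of the classes
\[
K_X+\frac{2(n+1)}{\eps(\omega)}\,\omega,\qquad 3K_X+\frac{B_n}{\sigma(\omega)}\,\omega.
\]
Then $M$ and $M-K_X$ are K\"ahler, and:
\begin{enumerate}
\item $c_1(Q)+M$ is nef on $G_q$ for every $1\le q\le n$;
\item $M_1+M_2-2\Lambda$ is nef on $\XX$.
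\end{enumerate}
In particular, the twisted bundles $\Omega_X^1\langle M\rangle$ and $T_X\langle K_X+M\rangle$ are nef.
\end{thrmx}

In the first class, neither the coefficient of $K_X$ nor the constant $2(n+1)$ can be lowered. The exponents in Theorems \ref{thmA} and \ref{thmB} are also optimal (Example \ref{ex:sharp}). We do not obtain optimal values for the other constants. In particular, we do not know whether $B_n$ can be taken polynomial in $n$, or whether $6n+6$ can be replaced by an absolute constant.

Let us indicate the ideas and their origins. For the first class in Theorem \ref{thmC}, we blow up a moving point of $X$, giving the coordinates weights $1$ and $2$. We then apply the reverse Khovanskii--Teissier inequality \cite{Xia15,Pop16,LX17} to the resulting family. The case $q=n$ is a transcendental form of the determinant argument for jet bundles; compare \cite{BS09}. Twists of $\Omega^1_X$ by K\"ahler classes were studied in the hyperk\"ahler case in \cite{AH21}.

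To pass from $\eps$ to $\sigma$ we use Demailly's mass concentration method \cite{Dem92,Dem93}. It needs a positivity bound for $T_X$, and we feed the two estimates into each other. An iteration of this kind, for line bundles and by means of sections, appears in \cite{Dem93}.

As in \cite{DS,LuX}, the Chern numbers are estimated through a nef twisted bundle. Theorem \ref{thmB} is proved by a continuity argument on $\XX$ in the style of Bloch and Gieseker \cite{BG71}.

\subsection{Applications and extensions}

\subsubsection{Boundedness for Chern numbers and Hodge numbers}
Among pairs $(X,\omega)$ with $\sigma(\omega)\ge1$, upper bounds on $\omega^n$ and $K_X\cdot\omega^{n-1}$ leave only finitely many Chern numbers and Hodge diamonds (Corollary \ref{cor:finite}). For line bundles we obtain \eqref{eq:LX} with $Q_\lambda$ the $d$-th power of a linear form whose coefficients are polynomial in $n$ (Corollary \ref{cor:line}). The twist used in \cite{LuX} is exponential in $n$.

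\subsubsection{Riemann--Roch type inequalities}
The estimates of \cite{KM83,LuX} for the Hilbert polynomial extend to $\int_Xe^{k\omega}\,td(X)$ (Corollary \ref{cor:RR}).

\subsubsection{Logarithmic tangent bundles}
For a pair $(X,D)$, the bound in \cite{LuX} involves many intersection numbers of the components of $D$. The last remark of that paper leaves open what form an exact bound should take. Two intersection numbers suffice.

\begin{thrm}\label{thm:log}
Let $D$ be a reduced simple normal crossing divisor on $X$. Define $m(\omega,D)$ by \eqref{eq:m}, with $\mu(\omega)$ replaced by $(K_X+D)\cdot\omega^{n-1}/\omega^n$. Then for every partition $\lambda$ of $d\le n$,
\[
|c_\lambda(\Omega_X^1(\log D))\cdot\omega^{n-d}|\le(6n+6)^d\,m(\omega,D)^d\,\omega^n.
\]
\end{thrm}

Section \ref{sec:prel} lists the known results that we need. Section \ref{sec:main} proves Theorems \ref{thmC}, \ref{thmA} and \ref{thmB}, in this order. The applications and examples are in Section \ref{sec:app}.

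\section{Preliminaries}\label{sec:prel}

A real $(1,1)$-class is \emph{nef} if it is a limit of K\"ahler classes, and \emph{pseudoeffective} if it contains a closed positive current. We write $\PP(E)$ for the bundle of one-dimensional quotients of $E$, and $\zeta=c_1(\OO_{\PP(E)}(1))$. If $E$ has rank $e$, the push-forward of $\zeta^{e-1+j}$ is $s_j(E)$, the $j$-th complete symmetric polynomial in the Chern roots. It vanishes for $j<0$. We say that $E\langle M\rangle$ is nef if $\zeta+M$ is nef.

The exceptional divisor $E$ of the blow-up of a submanifold $W$ is $\PP(N_W^*)$, and $-E|_E=\zeta$. In particular, $\Lambda=\PP(\Omega_X^1)$.

The class $\omega_1+\omega_2-t\Lambda$ is K\"ahler for small $t>0$. Restricting it to the fibres of $\XX\to X$ shows that $\eps(\omega)>0$. Blowing up a smooth point of a subvariety shows that $\eps(\omega)\le\sigma(\omega)$. Both invariants are homogeneous of degree one, and neither decreases when a nef class is added to $\omega$.

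In the next three lemmas, $Y$ is a compact K\"ahler manifold of dimension $N$.

\begin{lem}[Demailly--P\u aun \cite{DP04}]\label{lem:DP}
A real $(1,1)$-class $\alpha$ on $Y$ is nef if and only if $\alpha\cdot\eta^{\dim Z-1}\cdot Z\ge0$ for all subvarieties $Z$ and all K\"ahler classes $\eta$. In particular, $\alpha$ is nef if its pull-back to some resolution of each subvariety is pseudoeffective.
\end{lem}

\begin{lem}\label{lem:KT}
Let $\alpha,\beta,\gamma$ be nef classes on $Y$.
\begin{enumerate}
\item \textup{(Khovanskii--Teissier; see \cite{Dem93,DN06}.)} Let $\Theta$ be a product of $N-l$ nef classes with $\beta^l\cdot\Theta>0$. Then for $1\le j\le l$,
\[
\alpha^j\cdot\beta^{l-j}\cdot\Theta\le\frac{(\alpha\cdot\beta^{l-1}\cdot\Theta)^j}{(\beta^l\cdot\Theta)^{j-1}}.
\]
\item \textup{(Reverse Khovanskii--Teissier; \cite{Xia15,Pop16,LX17}.)} For $0\le p\le N$,
\[
\binom Np(\beta^p\cdot\alpha^{N-p})(\beta^{N-p}\cdot\gamma^p)\ge\beta^N\,(\alpha^{N-p}\cdot\gamma^p).
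\]
\end{enumerate}
\end{lem}

The next statement is the hard Lefschetz theorem on $h^rH^*(Y,\RR)$. It follows by applying $r$ times the Descent Lemma of Cattani--Kaplan--Schmid \cite[Lemma 1.16]{CKS87}, in the form given in \cite[Theorem 3.2 and Remark 3.3]{Cat08}.

\begin{lem}\label{lem:descent}
Let $h$ be nef, let $\beta$ be K\"ahler, and let $\xi\in H^{N-r-r'}(Y,\RR)$. If $h^r\beta^{r'}\xi=0$, then $h^r\xi=0$.
\end{lem}

For a closed positive $(1,1)$-current $T$ on $X$, let $\nu(T,x)$ be its Lelong number at $x$ and $T_{ac}$ its absolutely continuous part. For $c>0$ the set $E_c(T)=\{x:\nu(T,x)\ge c\}$ is analytic, by Siu's theorem. The \emph{jumping values} of $T$ are
\[
a_p=\inf\{c>0:\codim E_c(T)\ge p\},\qquad 0=a_1\le a_2\le\dots\le a_n.
\]
We need the following special case of Demailly's regularization theorem and self-intersection inequality.

\begin{lem}[{\cite[Theorems 1.1 and 1.7]{Dem92}}]\label{lem:Dem}
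Let $u$ be a K\"ahler form on $X$ such that $\zeta+\{u\}$ is a K\"ahler class on $\PP(T_X)$. Let $T$ be a closed positive $(1,1)$-current.
\begin{enumerate}
\item For all $c,\delta>0$ there is a closed current $T'\ge-(c+\delta)u$ in the class of $T$ which is smooth outside $E_c(T)$ and satisfies $\nu(T',x)=\max\{\nu(T,x)-c,0\}$ for all $x$.
\item Let $c>a_p$, and let $Z$ be a component of $E_c(T)$ of codimension $p$, along which $T$ has generic Lelong number $\nu$. Then the class $\prod_{i=1}^p(\{T\}+a_i\{u\})$ contains a closed positive current which dominates
\[
\prod_{i=1}^p(\nu-a_i)\,[Z]+\bigwedge_{i=1}^p(T_{ac}+a_iu).
\]
\end{enumerate}
\end{lem}

The last lemma is Demailly's concentration of mass \cite[\S6]{Dem93}. We recall the proof, to make clear that it uses no integrality.

\begin{lem}\label{lem:mass}
Let $u$ be a K\"ahler form, $x\in X$, and $s>0$ with $\kappa:=1-s^n/\int_Xu^n>0$. Then $\{u\}$ contains a closed positive current $T$ with $\nu(T,x)\ge s$ and $T_{ac}^n\ge\kappa u^n$ almost everywhere.
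\end{lem}

\begin{proof}
Write $dd^c=\frac i\pi\partial\bar\partial$. Take coordinates $z$ centred at $x$ on a neighbourhood of the closed unit ball, on which $u=dd^cv$. Choose a smooth convex function $\chi$ which is constant on $(-\infty,-1]$ and equal to the identity on $[0,\infty)$. For small $\delta>0$ put $g_\delta=\chi(\log|z/\delta|)+\log\delta$. Then $(dd^cg_\delta)^n$ is a smooth probability measure supported in $\{|z|\le\delta\}$.

By Yau's theorem \cite{Yau78} there is a K\"ahler form $u_\delta=u+dd^c\psi_\delta$ with $\sup\psi_\delta=0$ and
\[
u_\delta^n=s^n(dd^cg_\delta)^n+\kappa u^n.
\]
The comparison principle on the ball gives $v+\psi_\delta\le sg_\delta+\max v$. So an $L^1$-limit $\psi$ of the $\psi_\delta$ as $\delta\to0$ satisfies $\psi\le s\log|z|+O(1)$. Hence $T=u+dd^c\psi$ has $\nu(T,x)\ge s$.

In any chart, $\frac1n\operatorname{tr}(Hu_\delta)\ge(\kappa\det u)^{1/n}$ for each constant positive Hermitian matrix $H$ of determinant one. This inequality is linear in $u_\delta$, so it passes to $T$ and then to $T_{ac}$. Taking the infimum over a countable dense set of $H$ gives $\det T_{ac}\ge\kappa\det u$ almost everywhere.
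\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{Positivity from Seshadri constants}
We begin with the first half of Theorem \ref{thmC}.

\begin{thrm}\label{thm:sesh}
Let $A$ be a K\"ahler class with $\eps(A)\ge1$, and put $M=K_X+2(n+1)A$. Then $c_1(Q)+M$ is nef on $G_q$ for $1\le q\le n$, and $M_1+M_2-2\Lambda$ is nef on $\XX$.
\end{thrm}

For $q=1$ this says that $\Omega_X^1\langle M\rangle$ is nef, and for $q=n$ that $K_X+M$ is nef. We have $G_{n-1}=\PP(T_X)$ with $c_1(Q)=\zeta+K_X$. So the case $q=n-1$ says that $T_X\langle K_X+M\rangle$ is nef.

The nef classes will be produced by the following lemma. It is an analogue of S.~Zhang's inequality between the height and the essential minimum \cite{Zha95}.

\begin{lem}\label{lem:push}
Let $f:Y\to G$ be a holomorphic submersion of compact K\"ahler manifolds, with connected fibres of dimension $n$. Let $\alpha$ be a real $(1,1)$-class on $Y$ which is nef on every fibre. Suppose that some nef class $A$ on $Y$ satisfies $f_*A^n>0$ and $f_*(\alpha A^n)=0$. Then $-f_*\alpha^{n+1}$ is nef.
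\end{lem}

\begin{proof}
Fix a K\"ahler class $\eta$ on $G$ and a subvariety $Z\subset G$ of dimension $p$. Choose a K\"ahler resolution $Z'\to Z$. We compute intersection numbers on $Y\times_GZ'$, which is a compact K\"ahler manifold of dimension $n+p$ on which $\eta^{p+1}=0$.

Let $\alpha'$ be the sum of $\alpha$ and a K\"ahler class of $Y$. It is K\"ahler on every fibre. Extend the fibrewise potentials to neighbouring fibres and glue them by a partition of unity on $G$. This gives a representative of $\alpha'$ which is positive along the fibres. Hence $\beta=\alpha'+b\eta$ is K\"ahler on $Y$ for all large $b$. By Lemma \ref{lem:KT}(2),
\[
\binom{n+p}{p}(\beta^p\cdot A^n)(\alpha'^n\cdot\eta^p)\ge\beta^{n+p}\,(A^n\cdot\eta^p).
\]
Both sides are polynomials in $b$ of degree at most $p$, and their coefficients of $b^p$ agree. We may therefore compare the coefficients of $b^{p-1}$. Since $p\binom{n+p}p=(n+1)\binom{n+p}{p-1}$, we get
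\[
(n+1)(\alpha'\cdot A^n\cdot\eta^{p-1})(\alpha'^n\cdot\eta^p)\ge(\alpha'^{n+1}\cdot\eta^{p-1})(A^n\cdot\eta^p).
\]
Let $\alpha'$ tend to $\alpha$. The left side tends to zero, and $A^n\cdot\eta^p>0$. Thus $(f_*\alpha^{n+1})\cdot\eta^{p-1}\cdot Z\le0$, and Lemma \ref{lem:DP} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sesh}]
Both assertions use the same construction. Let $\rho:G\to X$ be a holomorphic map from a compact K\"ahler manifold. Let $Y_1$ be the blow-up of $G\times X$ along the graph of $\rho$, with exceptional divisor $E_1=\PP(\rho^*\Omega_X^1)$. Let $Y$ be the blow-up of $Y_1$ along a submanifold $W$ which is submersive over $G$, with exceptional divisor $E_2$. Then $f:Y\to G$ is a submersion. We keep the name $E_1$ for the total transform, pull $A$ back from the factor $X$, and put
\[
F=E_1+E_2,\qquad\alpha=A-\tfrac12F.
\]
In both cases below, the image of $F$ in $G\times X$ has codimension $n\ge2$. Also $A^{n+1}=0$, so $f_*(\alpha A^n)=0$. By Lemma \ref{lem:push}, $-f_*\alpha^{n+1}$ is nef as soon as $\alpha$ is nef on the fibres.

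\smallskip
\noindent\textbf{Case 1: the Grassmann bundle.}
Take $G=G_q$, with universal sequence $0\to S\to\rho^*\Omega_X^1\to Q\to0$, and take $W=\PP(Q)\subset E_1$. Let $E_1'$ be the strict transform of $E_1$, so that $F=E_1'+2E_2$. When $q=n$, the second blow-up is an isomorphism, $E_2=E_1$ and $E_1'=0$. When $q<n$, the linear projection from $W$ is a morphism $E_1'\to\PP(S)$ with fibres of dimension $q$. The class $-F|_{E_1'}$ is the pull-back of the tautological class under this morphism.

We have $\alpha=(A-E_1)+\frac12E_1'$. On a fibre of $f$ the class $A-E_1$ is nef, since $\eps(A)\ge1$. So $\alpha$ is pseudoeffective on each subvariety of the fibre which is not contained in $E_1'$. On the intersection of the fibre with $E_1'$, the class $A$ is trivial and $-F$ is nef. By Lemma \ref{lem:DP}, $\alpha$ is nef on the fibre.

We now compute $f_*(F(-F)^j)$. The component $E_1'$ contributes nothing, since $-F|_{E_1'}$ is pulled back by a map with fibres of positive dimension. On $W$ there is an exact sequence
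\[
0\to\OO_W(1)\to N_{W/Y_1}^*\to S\otimes\OO_W(-1)\to0.
\]
Thus $E_2=\PP(\mathcal V)$, where $\mathcal V=N^*_{W/Y_1}\otimes\OO_W(1)$ is an extension of $S$ by $\OO_W(2)$, and $-F|_{E_2}$ is the tautological class of $\PP(\mathcal V)$. The rank of $\mathcal V$ is $n-q+1$. So $(-F)^{n-q+j}|_{E_2}$ pushes forward to
\[
s_j(\mathcal V)=\sum_i(2\zeta)^is_{j-i}(S)
\]
on $W=\PP(Q)$. Take $j=q-1$ and $j=q$, push forward to $G$, and recall that $E_2$ has multiplicity $2$ in $F$. This gives
\[
f_*(F(-F)^{n-1})=2^q,\qquad f_*(F(-F)^n)=2^q\big(2c_1(Q)+c_1(S)\big).
\]
Lower powers of $F$ push forward to zero. On $F$, the class $A$ agrees with $f^*\rho^*A$. Since $c_1(Q)+c_1(S)=K_X$, we find
\[
-f_*\alpha^{n+1}=2^{q-n}\big((n+1)A+c_1(Q)+\tfrac12c_1(S)\big)=2^{q-n-1}\big(c_1(Q)+M\big).
\]

\smallskip
\noindent\textbf{Case 2: the diagonal.}
Take $G=\XX$, and let $\rho$ be the first projection. The graph of the second projection meets the graph of $\rho$ along the Cartier divisor $\Lambda$. It therefore lifts to a section $W$ of $Y_1\to G$ with $E_1|_W=\Lambda$.

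Over a point outside $\Lambda$, the fibre of $f$ is the blow-up of $X$ at two distinct points. There $\alpha=\frac12(A-E_1)+\frac12(A-E_2)$ is nef. Over a point of $\Lambda$, the fibre and the class are those of Case 1 with $q=1$.

Let $\Gamma$ be a section of a submersion $Y'\to G$ of relative dimension $n$, and let $E$ be the exceptional divisor of its blow-up. The conormal bundle of $\Gamma$ has first Chern class $K_{Y'/G}|_\Gamma$. Hence, for a class $\alpha'$ on $Y'$, the push-forwards to $G$ satisfy
\[
-f_*(\alpha'-\tfrac12E)^{n+1}=-f_*\alpha'^{n+1}+2^{-n-1}\big(2(n+1)\alpha'+K_{Y'/G}\big)|_\Gamma.
\]
Apply this to the two blow-ups. We have $(A-\frac12E_1)|_W=A_2-\frac12\Lambda$ and $K_{Y_1/G}|_W=(K_X)_2+(n-1)\Lambda$. Therefore
\[
-2^{n+1}f_*\alpha^{n+1}=M_1+M_2-(n+1)\Lambda+(n-1)\Lambda=M_1+M_2-2\Lambda.\qedhere
\]
\end{proof}

\subsection{From volumes to Seshadri constants}
The next estimate goes in the opposite direction. It is a K\"ahler version of Demailly's numerical criterion \cite{Dem93}.

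\begin{prop}\label{prop:vol}
Let $N$ be a K\"ahler class such that $T_X\langle N\rangle$ is nef. Let $s>n-1$, and suppose that $N^{\dim V}\cdot V\ge s^n$ for every subvariety $V\subset X$. Then $\eps(N)\ge(s-n+1)/n$.
\end{prop}

\begin{proof}
It suffices to treat $(1+\delta)N$ for every $\delta>0$. So we may assume that $\zeta+N$ is K\"ahler on $\PP(T_X)$ and that all the volumes exceed $s^n$. Fix $x\in X$ and a K\"ahler form $u\in N$. Let $T$ and $\kappa=1-s^n/N^n$ be as in Lemma \ref{lem:mass}.

We claim that $E_{n-1}(T)$ is finite. Otherwise, let $p\in\{1,\dots,n-1\}$ be the least integer with $\codim E_p(T)\le p$. By minimality, $a_i\le i-1$ for $i\le p$, and $E_p(T)$ has codimension exactly $p$. Let $Z$ be a component of that codimension. Its generic Lelong number $\nu$ is at least $p$, so
\[
\prod_{i=1}^p(\nu-a_i)\ge p!\ge\prod_{i=1}^p(1+a_i).
\]
The inequality of arithmetic and geometric means gives $T_{ac}^j\wedge u^{n-j}\ge\kappa^{j/n}u^n\ge\kappa u^n$ for $0\le j\le n$. Integrating the inequality of Lemma \ref{lem:Dem}(2) against $u^{n-p}$, we obtain
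\[
\prod_{i=1}^p(\nu-a_i)\,N^{n-p}\cdot Z\le\prod_{i=1}^p(1+a_i)\,(1-\kappa)N^n=\prod_{i=1}^p(1+a_i)\,s^n.
\]
Thus $N^{n-p}\cdot Z\le s^n$, a contradiction. This proves the claim.

Apply Lemma \ref{lem:Dem}(1) with $c=n-1$. We get a closed positive current in the class $(n+\delta)N$ which is smooth outside a finite set and has Lelong number at least $s-n+1$ at $x$. Hence, on the blow-up of $x$, the class $(n+\delta)N-(s-n+1)E$ contains a positive current which is smooth outside $E$ and a finite set. This current can be restricted to any subvariety not contained in $E$. On $E$ the class is nef. By Lemma \ref{lem:DP} the class is nef, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
For the first class, (1) and (2) follow from Theorem \ref{thm:sesh} with $A=\omega/\eps(\omega)$.

For the second class, rescale $\omega$ so that $\sigma(\omega)=1$, and put $N_t=4K_X+t\omega$. Call $t$ \emph{good} if $N_t$ is K\"ahler and $\eps(N_t)\ge4(n+1)$. All large $t$ are good.

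Suppose that $t$ is good. Theorem \ref{thm:sesh}, applied to $A=N_t/(4n+4)$, shows that (1) and (2) hold for
\[
M^{(t)}=K_X+\tfrac12N_t=3K_X+\tfrac t2\omega.
\]
Since $K_X+M^{(t)}=N_{t/2}$, both $N_{t/2}$ and $T_X\langle N_{t/2}\rangle$ are nef. Consequently $N=N_{t/2}+B_n\omega$ is K\"ahler, $T_X\langle N\rangle$ is nef, and
\[
N^{\dim V}\cdot V\ge B_n^{\dim V}\ge B_n
\]
for every subvariety $V$. Proposition \ref{prop:vol}, with $s=4n^2+5n$, gives $\eps(N)\ge4(n+1)$. In other words, $t/2+B_n$ is good.

Iterating, we obtain good values of $t$ which converge to $2B_n$. Nefness is a closed condition, so (1) and (2) hold for $M=3K_X+B_n\omega$.

For both classes, $M+K_X$ is nef, by (1) with $q=n$. For the first class, $M-K_X$ is plainly K\"ahler. For the second, $M-K_X=\frac12(M+K_X)+\frac12B_n\omega$ is K\"ahler. Adding $M+K_X$ shows that $M$ is K\"ahler in both cases.
\end{proof}

\begin{rmk}\label{rmk:delta}
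Let $\sigma(\omega)=1$. By Theorem \ref{thmC} and Proposition \ref{prop:vol},
\[
\eps\big(4K_X+(B_n+t)\omega\big)\ge\frac{t^{1/n}-n+1}{n}\qquad\text{for }t\ge1.
\]
This is a transcendental counterpart of the lower bounds for Seshadri constants of adjoint line bundles in \cite{BS11}. Given $\delta>0$, take $t=(8n(n+1)/\delta+n)^n$. Theorem \ref{thm:sesh} then gives (1) and (2) for $M=(1+\delta)K_X+\frac\delta4(B_n+t)\omega$. So the coefficient $3$ in Theorem \ref{thmC} can be replaced by any number greater than $1$, at the cost of enlarging $B_n$.
\end{rmk}

\subsection{Chern numbers}
In \cite{LuX} the Chern numbers are estimated by the inequalities of \cite{DPS94} for nef vector bundles. Our twist is transcendental, so we give a direct argument based on Lemma \ref{lem:KT}(1).

\begin{lem}\label{lem:chern}
Let $E$ be a vector bundle of rank $n$ on $X$, and let $M$ be a nef class such that $E\langle M\rangle$ is nef. Suppose that $M\cdot\omega^{n-1}$ and $c_1(E)\cdot\omega^{n-1}$ are both at most $m\,\omega^n$, where $m>0$. Then for every partition $\lambda$ of $d\le n$,
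\[
|c_\lambda(E)\cdot\omega^{n-d}|\le(6n+6)^dm^d\,\omega^n.
\]
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the Chern roots of $E$. Let $c_j'$ and $s_j'$ be the elementary and the complete symmetric polynomials in the classes $x_i+M$. Then $s_j'$ is the push-forward of $\xi^{n-1+j}$, where $\xi=\zeta+M$ is nef. We have
\[
c_k(E)=\sum_{j=0}^k\binom{n-j}{k-j}(-M)^{k-j}c_j',\qquad
c_j'=\sum_{j_1+\dots+j_l=j}(-1)^{j-l}s'_{j_1}\cdots s'_{j_l}.
\]
For $j\ge1$ the second sum runs over the $2^{j-1}$ compositions of $j$. Also $\binom{n-j}{k-j}\le n^{k-j}$. So $c_k(E)$ is a linear combination of monomials in $nM,s_1',s_2',\dots$ whose coefficients have absolute values summing to at most $2^k$. The same holds for $c_\lambda(E)$, with the bound $2^d$.

Consider one monomial $\Pi=(nM)^is'_{j_1}\cdots s'_{j_l}$ of degree $d$. On the fibre product over $X$ of $l$ copies of $\PP(E)$, let $\xi_1,\dots,\xi_l$ be the pull-backs of $\xi$, and put $\Theta=\prod_a\xi_a^{n-1}$. Then
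\[
\Pi\cdot\omega^{n-d}=D_1\cdots D_d\cdot\omega^{n-d}\cdot\Theta,
\]
where each $D_b$ is one of the nef classes $nM,\xi_1,\dots,\xi_l$. We have $\omega^n\cdot\Theta=\omega^n$. Since $s_1'=c_1(E)+nM$, we also have $D_b\cdot\omega^{n-1}\cdot\Theta\le(n+1)m\,\omega^n$. Lemma \ref{lem:KT}(1) now yields
\[
0\le d!\,\Pi\cdot\omega^{n-d}\le(D_1+\dots+D_d)^d\cdot\omega^{n-d}\cdot\Theta\le\big(d(n+1)m\big)^d\omega^n.
\]
The lemma follows, because $d^d/d!\le3^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose the class $M$ in Theorem \ref{thmC} for which $M\cdot\omega^{n-1}=m(\omega)\,\omega^n$. Since $M$ is K\"ahler, $m(\omega)>0$. Since $M-K_X$ is K\"ahler, $K_X\cdot\omega^{n-1}\le m(\omega)\,\omega^n$. Apply Lemma \ref{lem:chern} to $E=\Omega^1_X$, and note that $c_\lambda(\Omega_X^1)=(-1)^dc_\lambda(X)$.
\end{proof}

\subsection{Betti numbers}
Let $p_j=b_j(X)-b_{j-2}(X)$, for $0\le j\le n$, be the primitive Betti numbers. Fix $1\le k\le n-1$ and put $r=n-k$. For a real $(1,1)$-class $\tau$ define
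\[
e_k(\tau)=\int_X\frac{c(X)\,\tau^r}{(1+\tau)^r}=\sum_{i=0}^k\binom{-r}{k-i}c_i(X)\cdot\tau^{n-i}.
\]
When $\tau$ is very ample, this is the Euler characteristic of a smooth intersection of $r$ members of $|\tau|$. The next proposition replaces the Lefschetz hyperplane theorem when there is no such intersection.

\begin{prop}\label{prop:lef}
There are explicit rational numbers $J_{a,r}$, for $a\ge r\ge1$, which depend only on $a$ and $r$ and satisfy $J_{r,r}\ge1$, with the following property. If $M$ is K\"ahler and $M_1+M_2-2\Lambda$ is nef, then
\[
\sum_{j=0}^k(-1)^{k-j}J_{n-j,r}\,p_j<(-1)^ke_k(2M).
\]
\end{prop}

\begin{proof}
Let $t\ge1$ and $\theta=tM$. On $X\times X$ put $x=\theta_1$, $y=\theta_2$ and $h=x+y$, and let $\Delta$ be the diagonal. By the hard Lefschetz theorem, there is a unique $\gamma\in H^{2k}(X\times X,\RR)$ with
\begin{equation}\label{eq:gamma}
h^{2r}\gamma=h^r[\Delta].
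\end{equation}
Put $I=\gamma\cdot h^r\cdot[\Delta]$.

\smallskip
\noindent\textbf{Step 1: the value of $I$.}
First we work in the ring
\[
\RR[x,y]/(x^{a+1},y^{a+1})=H^*(\PP^a\times\PP^a,\RR),
\]
and put $\delta_a=\sum_{i=0}^ax^iy^{a-i}$. If $a<r$, then $h^r\delta_a=0$. If $a\ge r$, there is a unique $\gamma_a$ of degree $a-r$ with $h^{2r}\gamma_a=h^r\delta_a$. Define $J_{a,r}$ to be the coefficient of $x^ay^a$ in $\gamma_ah^r\delta_a$. From $h^r\delta_r=2^rx^ry^r$ and $h^{2r}=\binom{2r}rx^ry^r$ we get $J_{r,r}=4^r/\binom{2r}r\ge1$.

Now let $P_j\subset H^j(X,\RR)$ be the primitive subspace for $\theta$. Choose bases $(v_i)$ and $(v_i^*)$ of $P_j$ with $v_i\cdot v_l^*\cdot\theta^{n-j}=\delta_{il}$, and put $\kappa_j=(-1)^j\sum_iv_i\times v_i^*$. The Lefschetz decomposition and the K\"unneth formula for the diagonal give
\[
[\Delta]=\sum_{j=0}^n\kappa_j\delta_{n-j}.
\]
Moreover,
\[
x^{n-j+1}\kappa_j=y^{n-j+1}\kappa_j=0,\qquad\kappa_j^2\cdot x^{n-j}y^{n-j}=(-1)^jp_j,
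\]
and the subspaces $\kappa_j\RR[x,y]$ are mutually orthogonal for the intersection form. It follows that $\gamma=\sum_{j\le k}\kappa_j\gamma_{n-j}$, and that
\[
I=\sum_{j=0}^k(-1)^jJ_{n-j,r}\,p_j.
\]
In particular, $I$ does not depend on $t$.

\smallskip
\noindent\textbf{Step 2: $e_k(2\theta)\ne I$.}
Let $\pi:\XX\to X\times X$ be the blow-up and $\iota:\Lambda\to\XX$ the inclusion. The class $M_1+M_2-c\Lambda$ is K\"ahler for small $c>0$ and nef for $c=2$. It is therefore K\"ahler for $0<c<2$, and so $\beta=h-\Lambda$ is K\"ahler on $\XX$. Put $\Theta=h^r\beta^r$ and $\tau=2\theta$. On $\Lambda=\PP(\Omega^1_X)$ we have $\Theta|_\Lambda=\tau^r(\zeta+\tau)^r$.

Divide polynomials in $\zeta$ with coefficients in $H^{\mathrm{even}}(X,\RR)$:
\[
\sum_{i=0}^nc_i(X)\zeta^{n-i}=\phi\cdot\zeta(\zeta+\tau)^r+\varrho,\qquad\deg_\zeta\varrho\le r.
\]
The quotient $\phi$ is monic of degree $k-1$. To find the coefficient $\varrho_r$ of $\zeta^r$ in $\varrho$, divide both sides by $\zeta(\zeta+\tau)^r$ and compare the coefficients of $\zeta^{-1}$ in the expansions at infinity. This shows that $\varrho_r$ is the component of $c(X)(1+\tau)^{-r}$ in $H^{2k}$. Hence $\varrho_r\cdot\tau^r=e_k(\tau)$. The left side of the division formula vanishes in $H^*(\Lambda)$, so $\phi\,\zeta(\zeta+\tau)^r=-\varrho$ there.

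Each $\psi\in H^{2k-2}(\Lambda,\RR)$ is a polynomial in $\zeta$ of degree at most $k-1$. Let $\ell(\psi)\in\RR$ be its coefficient of $\zeta^{k-1}$; thus $\ell(\phi)=1$. For $\gamma',\gamma''\in H^{2k}(X\times X,\RR)$ we have
\begin{align*}
\pi^*\gamma'\cdot\pi^*\gamma''\cdot\Theta&=\gamma'\cdot\gamma''\cdot h^{2r},\\
\pi^*\gamma'\cdot\iota_*\psi\cdot\Theta&=\ell(\psi)\,\gamma'\cdot h^r\cdot[\Delta],\\
\iota_*\phi\cdot\iota_*\psi\cdot\Theta&=\int_\Lambda\psi\,\varrho\,\tau^r=\ell(\psi)\,e_k(\tau).
\end{align*}
The first formula holds because $\pi_*\Lambda^j=0$ for $1\le j\le r<n$. In the other two, the integrand on $\Lambda$ has degree at most $k-1+r=n-1$ in $\zeta$, so only its leading term contributes. The third formula also uses $\iota^*\iota_*\phi=-\zeta\phi$.

Put $\xi=\iota_*\phi-\pi^*\gamma\in H^{2k}(\XX,\RR)$. These formulas and \eqref{eq:gamma} give
\[
\xi\cdot\pi^*\gamma'\cdot\Theta=0,\qquad\xi\cdot\iota_*\psi\cdot\Theta=\ell(\psi)\big(e_k(\tau)-I\big).
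\]
Suppose that $e_k(\tau)=I$. The classes $\pi^*\gamma'$ and $\iota_*\psi$ span $H^{2k}(\XX,\RR)$, so $h^r\beta^r\xi=0$ by Poincar\'e duality. Since $h$ is nef on $\XX$ and $2k+2r=\dim\XX$, Lemma \ref{lem:descent} gives $h^r\xi=0$.

We have $\pi_*\iota_*\phi=0$, because $k-1<n-1$. Pushing forward, we get $h^r\gamma=0$, and then $h^r[\Delta]=0$ by \eqref{eq:gamma}. This contradicts $h^n\cdot[\Delta]>0$.

\smallskip
\noindent\textbf{Step 3: conclusion.}
The function $t\mapsto(-1)^k(e_k(2tM)-I)$ is a polynomial with leading term $\binom{n-1}k(2t)^nM^n$. By Step 2 it has no zero on $[1,\infty)$. It is therefore positive at $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Choose $M$ as in the proof of Theorem \ref{thmA}. Apply Lemma \ref{lem:chern} to $\Omega_X^1$, with the K\"ahler class $M$ in place of $\omega$ and with $m=1$. This gives
\[
|c_i(X)\cdot M^{n-i}|\le(6n+6)^iM^n.
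\]
So $|c_n(X)|$ and all the $|e_k(2M)|$ are at most $M^n$ times explicit constants depending on $n$. Restricting $M_1+M_2-2\Lambda$ to the fibres of $\XX\to X$ gives $\eps(M)\ge2$. In particular, $p_0=1\le M^n$.

For $1\le k\le n-1$, Proposition \ref{prop:lef} gives
\[
p_k\le|e_k(2M)|+\sum_{j<k}|J_{n-j,n-k}|\,p_j.
\]
The identity $c_n(X)=\sum_j(-1)^j(n-j+1)p_j$ bounds $p_n$ in the same way. By induction on $k$,
\[
\sum_ib_i(X)=\sum_{j=0}^n(n-j+1)p_j\le C_nM^n
\]
for a computable constant $C_n$. Finally, $M^n\le m(\omega)^n\omega^n$ by Lemma \ref{lem:KT}(1).
\end{proof}

\section{Applications and extensions}\label{sec:app}

\subsection{Boundedness for Chern numbers and Hodge numbers}

\begin{cor}\label{cor:finite}
\begin{enumerate}
\item Fix $n$ and $v,w>0$. Consider the compact K\"ahler manifolds of dimension $n$ which carry a K\"ahler class with $\sigma(\omega)\ge1$, $\omega^n\le v$ and $K_X\cdot\omega^{n-1}\le w$. Their Chern numbers and Hodge numbers take only finitely many values.
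\item If $K_X\cdot\omega^{n-1}\le0$, for instance if $c_1(X)=0$, then
\[
\sigma(\omega)^n\sum_ib_i(X)\le C_nB_n^n\,\omega^n.
\]
\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $\omega^n\ge1$, so $m(\omega)\le3w+B_n$. In (2) we have $m(\omega)\le B_n/\sigma(\omega)$. Now apply Theorems \ref{thmA} and \ref{thmB}.
\end{proof}

By (2), a Calabi--Yau manifold of unit volume with large cohomology must contain a subvariety of small volume.

For line bundles, any effective freeness theorem can be used in place of Proposition \ref{prop:vol}. This gives much smaller constants.

\begin{cor}\label{cor:line}
Let $L$ be ample, and let $l\ge n+2$ be such that $K_X+lL$ is globally generated. Then for every partition $\lambda$ of $d\le n$,
\[
|c_\lambda(X)\cdot L^{n-d}|\le\big(12(n+2)^2\big)^d\,\frac{(K_X\cdot L^{n-1}+lL^n)^d}{(L^n)^{d-1}}.
\]
\end{cor}

\begin{proof}
The bundle $A=K_X+lL$ is ample by Mori's theorem, and it is globally generated. So $\eps(A)\ge1$ by \cite[Example 5.1.18]{Laz04}. Apply Theorem \ref{thm:sesh}, and then Lemma \ref{lem:chern} with $\omega=L$ and $m=(2n+3)A\cdot L^{n-1}/L^n$.
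\end{proof}

By Angehrn--Siu \cite{AS95}, the value $l=\binom{n+1}2+1$ is always allowed. Han \cite{Han26} gives a value linear in $n$, and the proof of Fujita's freeness conjecture announced in \cite{OAI26} gives $l=n+2$.

\subsection{Riemann--Roch type inequalities}

\begin{cor}\label{cor:RR}
Write $P(k)=\int_Xe^{k\omega}\,td(X)=\sum_{i=0}^n\alpha_ik^{n-i}$, and put $m=m(\omega)$. There is a constant $C_n'$, depending only on $n$, such that for $0\le l<n$ and all real $k\ge0$,
\[
\Big|P(k)-\sum_{i=0}^l\alpha_ik^{n-i}\Big|\le C_n'\,m^{l+1}(k+m)^{n-l-1}\,\omega^n.
\]
\end{cor}

\begin{proof}
Each $\alpha_i$ is a universal linear combination of the numbers $c_\lambda(X)\cdot\omega^{n-i}$ with $|\lambda|=i$. By Theorem \ref{thmA}, $|\alpha_i|$ is at most $m^i\omega^n$ times a constant depending on $n$. Sum over $i>l$.
\end{proof}

\subsection{Logarithmic tangent bundles}

\begin{proof}[Proof of Theorem \ref{thm:log}]
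Let $M$ be either class in Theorem \ref{thmC}, and put $E=\Omega_X^1(\log D)$. We show that $E\langle M\rangle$ is nef.

Let $Z$ be a K\"ahler resolution of a subvariety of $\PP(E)$. Let $g:Z\to X$ be the induced map and $g^*E\to\mathcal L$ the tautological quotient. Write $D=\sum D_i$. The residue sequence pulls back to an exact sequence
\[
g^*\Omega_X^1\to g^*E\to\bigoplus_ig^*\OO_{D_i}\to0.
\]
If the composite $g^*\Omega^1_X\to\mathcal L$ is zero, then $\mathcal L$ is a quotient of the last term. It is then globally generated, and $\mathcal L+M$ is nef.

If the composite is not zero, we may blow up $Z$ further so that its image is $\mathcal L(-F)$, with $F$ an effective divisor. This line bundle is a quotient of $g^*\Omega_X^1$. So $\mathcal L-F+M$ is nef, and $\mathcal L+M$ is pseudoeffective. By Lemma \ref{lem:DP}, $E\langle M\rangle$ is nef.

Now $c_1(E)=K_X+D$, the class $M-K_X$ is K\"ahler, and $D\cdot\omega^{n-1}\ge0$. So, for the appropriate choice of $M$, both $M\cdot\omega^{n-1}$ and $c_1(E)\cdot\omega^{n-1}$ are at most $m(\omega,D)\,\omega^n$. Lemma \ref{lem:chern} finishes the proof.
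\end{proof}

In particular, when $K_X+D$ is ample, the ratios $c_\lambda(\Omega_X^1(\log D))/(K_X+D)^n$ with $|\lambda|=n$ are bounded in terms of $n$ alone. The bound does not depend on the number of components of $D$.

\subsection{Examples}

\begin{exmple}\label{ex:blowup}
The dependence on $\sigma(\omega)$ cannot be dropped. Let $X$ be the blow-up of a fixed manifold $X_0$ at $k$ points, and let $\omega=\omega_0-\delta\sum E_i$. As $\delta\to0$, the numbers $\omega^n$ and $K_X\cdot\omega^{n-1}$ tend to those of $(X_0,\omega_0)$. However, $c_n(X)=c_n(X_0)+k(n-1)$ is unbounded in $k$.
\end{exmple}

\begin{exmple}\label{ex:sharp}
On $\PP^n$ with the hyperplane class, the first class in Theorem \ref{thmC} satisfies $K_X+M=0$. So the constant $2(n+1)$ is optimal in the case $q=n$ of (1).

Next, let $X\to\PP^n$ be the double cover branched along a smooth hypersurface of degree $2a$, and let $L$ be the pull-back of the hyperplane class. Then $\eps(L)\ge1$ and $K_X=(a-n-1)L$, so $m(L)\le a+n+1$. Along the ramification divisor $R$, the covering involution gives a splitting
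\[
\Omega_X^1|_R=\Omega_R^1\oplus\OO_R(-aL).
\]
Hence, if $c$ and $c'$ are constants such that $\Omega^1_X\langle cK_X+c'L\rangle$ is nef for every $a$, then $c\ge1$.

Finally, $c(X)=(1+L)^{n+1}(1+aL)/(1+2aL)$. For a partition $\lambda$ of $d$ with $r$ nonzero parts, this gives
\[
|c_\lambda(X)\cdot L^{n-d}|\sim2^{d-r}a^dL^n\qquad(a\to\infty).
\]
So the power of $m(\omega)$ in Theorem \ref{thmA} is optimal for every $\lambda$. The case $\lambda=(n)$ shows the same for Theorem \ref{thmB}.
\end{exmple}

\end{document}
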